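\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\expect}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Information-Causality and Extremal Correlations of Any Number of Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonlocal extremal no-signalling correlation with binary outputs, for any number of parties and inputs, violates information-causality once parties acting together may post-select in a way that no-signalling certifies to be fair. Quantum correlations always pass this test. For two parties, every nonlocal extremal correlation violates the original principle, whatever the numbers of inputs and outputs. In contrast, for each $n\geq3$ we construct a non-quantum $n$-partite correlation, with binary inputs and outputs, that satisfies every principle involving fewer than $n$ parties.
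\end{abstract}

\maketitle

\section{Introduction}

Quantum theory tells us how to compute the correlations between distant measurements, but not why they are limited as they are. The no-signalling principle allows stronger ones \cite{pr}. Further principles have been suggested to account for the difference, among them non-trivial communication complexity \cite{vandam}, macroscopic locality \cite{ml} and \emph{information-causality} (IC) \cite{ic}.

How much does IC exclude? The principle says that a message of $m$ bits gives its receiver access to at most $m$ bits of the sender's data. It implies Tsirelson's bound \cite{ic}, and a generalized form recovers the quantum correlators of the simplest Bell scenario \cite{gm}. It even excludes some almost-quantum correlations \cite{db,cp}, although it admits other non-quantum ones \cite{pw}. A basic test is provided by the nonlocal extremal points of the no-signalling polytope, none of which is quantum \cite{rthh}. For two parties these points are classified when the inputs or the outputs are binary \cite{barrett,jm}, and they have been enumerated by computer in some further scenarios \cite{zc}. No general classification is known.

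For three parties with binary inputs and outputs there are 45 classes of nonlocal extremal points \cite{pbs}. Yang \emph{et al.} \cite{yang} went through this list and showed that 44 of them violate IC when two parties wire their devices together. The remaining one, class $\sharp4$, is local under all such wirings and therefore satisfies every bipartite principle. Gallego \emph{et al.} \cite{gallego} gave a non-extremal example with the same property, and Ref.~\cite{yang} asked for a multipartite task that detects both. Since then, local orthogonality has been shown to exclude all 45 classes \cite{lo,sainz}, and multipartite entropic versions of IC have been tested on the same list \cite{pcr}. These analyses go class by class and say nothing about the extremal points of larger scenarios. They also leave open whether a principle for three parties, or for some other fixed number, could characterize the quantum correlations of arbitrarily many.

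Here we obtain three results, none of which needs a classification. First, we let a group of parties discard runs, provided that no-signalling guarantees that doing so reveals nothing about the group's input. With this operation, which preserves quantum correlations, IC excludes \emph{every} nonlocal extremal point with binary outputs, for any number of parties and inputs. It also excludes the example of Ref.~\cite{gallego}. Second, for two parties the original IC principle excludes every nonlocal extremal point, for any numbers of inputs and outputs. In both cases a one-bit message gives an arbitrarily large information gain. Third, for every $n\geq3$ we give a non-quantum $n$-partite correlation that can be simulated classically as soon as any two of its parties are brought together. Thus no principle with a bounded number of parties singles out quantum correlations. Refs.~\cite{yang,gallego} proved this for principles with two parties.

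Section II fixes the notation and gives two criteria for violating IC. Section III treats the extremal points, and Sec.~IV the correlations that escape all principles with fewer than $n$ parties. Open questions are collected in Sec.~V, and three proofs are deferred to the appendices.

\section{Review of the Tools}

\subsection{No-signalling, Quantum and Local Multipartite Distributions}

Consider $n$ parties with finite sets of inputs $x_i$ and outputs $a_i$. An \emph{event} $e=(\mathbf a|\mathbf x)$ specifies an input and an output for each party. A \emph{box} is a conditional distribution $P(\mathbf a|\mathbf x)$ that obeys the no-signalling equations
\begin{equation}\label{ns}
\sum_{a_i}P(\mathbf a|\mathbf x)\ \text{ does not depend on } x_i,\qquad i=1,\dots,n.
\end{equation}
We call each party's share of a box a \emph{port}. Boxes form a polytope, whose vertices are the \emph{extremal} boxes. A party is \emph{deterministic} if each of its inputs gives a fixed output. A box is \emph{local} if it is a mixture of boxes in which all parties are deterministic. It is \emph{quantum} if $P(\mathbf a|\mathbf x)=\tr(\rho\, M^{x_1}_{a_1}\otimes\dots\otimes M^{x_n}_{a_n})$ for some state and local measurements.

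For a group $G$ of parties, let $P_G$ be the marginal of $P$, and let $\Omega_G$ be the set of events of $G$ with $P_G(e)>0$. We will use the vector space
\begin{equation}
V_G=\{\text{real functions $q$ on the events of $G$ that obey \eqref{ns} and vanish outside $\Omega_G$}\}.
\end{equation}
If an outside observer is correlated with the members of $G$ in any no-signalling way, then for each of his events $e'$ the joint probability of $e$ and $e'$, as a function of $e$, belongs to $V_G$.

\subsection{Sufficient Criteria for an Unbounded Violation of IC}

In the IC task, Alice receives $N$ independent unbiased bits, which we write as signs $d_i=\pm1$, and sends $m$ bits to Bob. Bob receives an index $i$ and outputs a guess $\beta_i=\pm1$. They may share randomness and independent copies of a box. The principle requires $I=\sum_i I(d_i:\beta_i)\leq m$. Fano's inequality gives the standard estimate \cite{ic}
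\begin{equation}\label{fano}
I\ \geq\ \frac1{2\ln2}\sum_i\varepsilon_i^2,\qquad \varepsilon_i=\E[d_i\beta_i].
\end{equation}
We say that a bipartite box violates IC \emph{without bound} if $I$ can be made arbitrarily large with $m=1$. Each of the following two conditions is sufficient.

\paragraph{Criterion (i).} The box has inputs $0,1$ and outputs $\pm1$, and its correlators, with Alice's input written first, satisfy
\begin{equation}\label{crit1}
E_{00}=E_{10}=1,\qquad E_{01}\neq E_{11}.
\end{equation}
Such a box violates Uffink's inequality \cite{uffink}, so it is known to violate IC \cite{allcock} (see also Ref.~\cite{qtfc}). A variant of van Dam's protocol \cite{vandam} shows that the violation is unbounded. Alice inputs $(1-d_\ell)/2$ in the $\ell$-th of $N$ boxes and sends the product of her outputs. Bob inputs $1$ in box $i$ and $0$ in the others, and multiplies the message by all his outputs. What remains is the product of the two outputs of box $i$, whose mean is $E_{01}$ or $E_{11}$ according to $d_i$. Hence $\varepsilon_i=(E_{01}-E_{11})/2$, and $I$ grows linearly with $N$. A number of repetitions independent of $N$ lets Bob read any one bit of any string with bounded error, so communication complexity becomes trivial too.

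\paragraph{Criterion (ii).} Let $\theta_1,\dots,\theta_J$ be $\pm1$-valued observables of Bob, where $\theta_j$ is a function of his output for some input $y_j$. Write $\bar\theta_j(a,x)$ for the mean of $\theta_j$ conditioned on Alice's event $(a|x)$. The criterion asks for real numbers $r_j$ and inputs $x,x'$ of Alice such that
\begin{align}
&\bar\theta_j(a,x)=\pm1\ \text{ for all $j$,}\quad\text{and}\quad \sum_jr_j\bar\theta_j(a,x)=0, &&\text{for every $a$ with $P(a|x)>0$};\label{crit2a}\\
&\sum_jr_j\bar\theta_j(a',x')\neq0 &&\text{for some $a'$ with $P(a'|x')>0$}.\label{crit2b}
\end{align}
That is, one input lets Alice predict all the $\theta_j$, her predictions always obey a linear relation, and another input lets her break that relation on average. Appendix \ref{appcrit} proves that IC is then violated without bound.

\section{Extremal Correlations that Violate Information-Causality}

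\subsection{Approach}

To apply IC to a multipartite box, we single out one party, Bob, with input $y$ and output $b$. The group $G$ of all the others plays the role of Alice. It receives an effective input $s$ and uses its ports one after another, choosing each port and its input from $s$, private randomness and earlier outputs. It ends by announcing an effective output $\alpha$ or by rejecting the run. We may assume that every port is used. Such a \emph{processing} is then described by weights $w(\alpha,e|s)\geq0$: on a box $q$ of the group, it gives $\alpha$ with probability $\sum_ew(\alpha,e|s)q(e)$. The wirings of Ref.~\cite{yang} are processings that never reject.

We call a processing \emph{fair} if
\begin{equation}\label{fair}
\gamma(q)=\sum_{\alpha,e}w(\alpha,e|s)\,q(e)\quad\text{does not depend on $s$, for every $q\in V_G$,}
\end{equation}
and $\gamma(P_G)>0$. The accepted runs then define the bipartite box
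\begin{equation}
P_{\rm eff}(\alpha,b|s,y)=\frac1{\gamma(P_G)}\sum_ew(\alpha,e|s)\,P(e,b|y).
\end{equation}
To use it, the group must tell Bob which copies it has rejected. We do not count these announcements as part of the message. By \eqref{fair}, the announcement about a copy is independent of $s$, even jointly with the result of any no-signalling observer correlated with that copy. This leads to the following multipartite form of the principle:
\begin{quote}
\emph{Every bipartite box obtained from a physical box by a fair processing satisfies IC.}
\end{quote}
Quantum theory obeys it, because $P_{\rm eff}$ is quantum whenever $P$ is (Appendix \ref{appfair}). It demands more than IC under wirings, as it must if it is to exclude class $\sharp4$. The extra strength comes from no-signalling \emph{between the members of the group}, which enters through $V_G$.

Condition \eqref{fair} is a version of fair sampling \cite{berry,orsucci} that is certified by the box itself, with no assumption on the devices. No-signalling has been used before to show that some collective post-selections cannot fake Bell nonlocality \cite{blasiak,gebhart}. Here we use it to expose post-quantum behaviour.

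Extremality enters through a single lemma. Like the argument of Ref.~\cite{rthh}, it rests on the fact that a vertex is determined by its zeros. Define
\begin{equation}
\sigma_{b|y}(e)=P(e,b|y),\qquad V_{b|y}=\{q\in V_G:\ q(e)=0\text{ whenever }\sigma_{b|y}(e)=0\}.
\end{equation}
Note that $\sigma_{b|y}\in V_{b|y}$ and $\sum_b\sigma_{b|y}=P_G$.

\begin{lemma}
Let $P$ be extremal, and suppose that the party singled out is not deterministic. Then there are inputs $y,y'$, an output $b'$ and a linear functional $h$ on $V_G$ such that $h$ vanishes on $V_{b|y}$ for every $b$, while $h(\sigma_{b'|y'})\neq0$.
\end{lemma}

\begin{proof}
Choose $b',y'$ such that $p=P(b'|y')$ lies strictly between $0$ and $1$, and put $\tau=\sigma_{b'|y'}$. If no such $y$ and $h$ exist, then for every $y$ we can write $\tau=\sum_b\tau_{b|y}$ with $\tau_{b|y}\in V_{b|y}$. For $y=y'$ take $\tau_{b'|y'}=\tau$ and the other terms zero. Set
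\begin{equation}
P'(e,b|y)=\tau_{b|y}(e)/p.
\end{equation}
This function obeys \eqref{ns} for the members of $G$ because $\tau_{b|y}\in V_G$, and for the last party because $\sum_bP'(e,b|y)=\tau(e)/p$. It is normalized, and it vanishes wherever $P$ does. Hence $P\pm\delta(P'-P)$ are both boxes for small $\delta>0$, and extremality forces $P'=P$. But $P'$ assigns probability $1\neq p$ to $(b'|y')$.
\end{proof}

\subsection{Results and Examples}

\begin{result}\label{res1}
Let $P$ be an extremal box, with any number of parties and inputs, in which some party has binary outputs and is not deterministic. Then a fair processing of one copy by the other parties gives a box that satisfies \eqref{crit1}, and so violates IC without bound and trivializes communication complexity. In particular, this holds for every nonlocal extremal box with binary outputs.
\end{result}

\begin{proof}
Let that party be Bob, with $b\in\{0,1\}$, and take $y,y',h$ from the Lemma. Put $Z_b=\{e\in\Omega_G:\sigma_{b|y}(e)=0\}$. The sets $Z_0$ and $Z_1$ are disjoint, since $\sigma_{0|y}+\sigma_{1|y}=P_G$. The space $V_{b|y}$ is the common kernel in $V_G$ of the functionals $q\mapsto q(e)$ with $e\in Z_b$. As $h$ vanishes on it, $h$ is a linear combination of these functionals. So there is a real function $c$ on $Z_0\cup Z_1$ with
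\begin{equation}
h(q)=\sum_{e\in Z_0}c(e)q(e)=\sum_{e\in Z_1}c(e)q(e)\qquad\text{for all }q\in V_G.
\end{equation}
Rescale $h$ so that $|c|\leq1$. Let $\alpha(e)=+1$ on $Z_1$ and $\alpha(e)=-1$ on $Z_0$. Let $u=\alpha c$ on $Z_0\cup Z_1$ and $u=0$ elsewhere. Then
\begin{equation}\label{two}
\sum_eu(e)q(e)=0,\qquad \sum_e\alpha(e)u(e)q(e)=2h(q)\qquad\text{for all }q\in V_G.
\end{equation}
Split $u=u_0-u_1$ into its positive and negative parts.

On effective input $s\in\{0,1\}$, the group chooses its inputs uniformly at random and observes an event $e$. It accepts with probability $u_s(e)$ and then outputs $\alpha(e)$. The first identity in \eqref{two} is condition \eqref{fair}. Moreover $\Gamma=\sum_eu_s(e)P_G(e)=\frac12\sum_e|u(e)|P_G(e)$ is positive, because $h\neq0$. The processing is therefore fair.

Bob uses $y$ and $y'$ as his effective inputs $0$ and $1$, and outputs $(-1)^b$. On input $y$, an event in $Z_1$ forces $b=0$ and an event in $Z_0$ forces $b=1$. Hence $E_{00}=E_{10}=1$. Next, $h(P_G)=h(\sigma_{0|y})+h(\sigma_{1|y})=0$, so $h(\sigma_{0|y'})=-h(\sigma_{1|y'})$, and this number is nonzero by the Lemma. The second identity in \eqref{two} now gives
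\[
E_{01}-E_{11}=\frac{2}{\Gamma}\,h(\sigma_{0|y'}-\sigma_{1|y'})=\frac4\Gamma\,h(\sigma_{0|y'})\neq0.\qedhere
\]
\end{proof}

With two parties, neither post-selection nor binary outputs are needed.

\begin{result}\label{res2}
Every nonlocal extremal bipartite box, with any finite numbers of inputs and outputs, violates the original IC principle without bound.
\end{result}

\begin{proof}
Alice is not deterministic, since otherwise the box would be a product. Apply the Lemma with Alice as the party singled out and with $G$ consisting of Bob. It gives inputs $x,x'$, an output $a'$ and a functional
\begin{equation}
h(q)=\sum_{y,b}t_y(b)\,q(b|y)
\end{equation}
that vanishes on every $V_{a|x}$ and has $h(\sigma_{a'|x'})\neq0$.

Fix $a$ with $P(a|x)>0$, and let $S_y=\{b:P(a,b|x,y)>0\}$. For any choice of one $b_y\in S_y$ for each $y$, the function $q(b|y)=\delta_{b,b_y}$ lies in $V_{a|x}$. Thus $\sum_yt_y(b_y)=0$. Changing one $b_y$ at a time shows that $t_y$ is constant on $S_y$. So on input $x$, Alice predicts every $t_y(b)$ with certainty.

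For each $y$ and each value $v$ of $t_y$, take the observable equal to $+1$ if $t_y(b)=v$ and to $-1$ otherwise, with coefficient $v/2$. Add the constant observable $+1$, with coefficient $\sum_{y,v}v/2$. Call these observables $\theta_j$ and their coefficients $r_j$. On input $x$ Alice predicts all of them. For each of her possible events $(a|\tilde x)$,
\begin{equation}
\sum_jr_j\bar\theta_j(a,\tilde x)=\sum_{y,b}t_y(b)\frac{P(a,b|\tilde x,y)}{P(a|\tilde x)}=\frac{h(\sigma_{a|\tilde x})}{P(a|\tilde x)}.
\end{equation}
This vanishes for $\tilde x=x$ and does not vanish at $(a'|x')$. Criterion (ii) applies.
\end{proof}

We now give explicit processings for the two tripartite boxes of Refs.~\cite{yang,gallego}. We write $a_x,b_y,c_z\in\{0,1\}$ for the outputs of $A,B,C$ on inputs $x,y,z$. In both examples the group is $BC$ and the receiver is $A$.

\paragraph{Class $\sharp4$.} This box is uniformly random subject to \cite{yang}
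\begin{equation}
a_0=b_1,\qquad b_0=c_1,\qquad c_0=a_1,\qquad a_0\oplus b_0\oplus c_0=0,\qquad a_1\oplus b_1\oplus c_1=1.
\end{equation}
On effective input $s$, the group draws a random bit $t$ and sets $y=z=t$. If $t=0$, it accepts when $b_0=s$ and outputs the bit $\alpha=c_0\oplus s$. If $t=1$, it accepts when $c_1=s\oplus1$ and outputs $\alpha=b_1$. Every $q\in V_{BC}$ vanishes on events with $b_0\neq c_1$, so its marginals satisfy $q(b_0=s)=q(c_1=s)$. Therefore
\begin{equation}
\gamma(q)=\tfrac12\big[q(b_0=s)+q(c_1=s\oplus1)\big]=\tfrac12\big[q(c_1=0)+q(c_1=1)\big],
\end{equation}
and the processing is fair. In both branches the defining relations give $a_0=\alpha$ and $a_1=\alpha\oplus s$. So $\alpha\oplus a_x=s\,x$: half of the runs are kept, and they form a perfect Popescu-Rohrlich (PR) box. This does not conflict with the time-ordered model of Ref.~\cite{yang}, whose components signal between $B$ and $C$ and hence lie outside $V_{BC}$.

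\paragraph{The box of Gallego et al.} The method also reaches this non-extremal box. We need the following properties, which can be read from the table in the appendix of Ref.~\cite{gallego}. The box is invariant under permutations of the parties, and parties with input $0$ always agree. On inputs $011$ the outputs are uniform over the six strings other than $100$ and $111$. On inputs $111$ they are uniform over the six strings other than $000$ and $111$.

The group tests the condition ``$b_1=0$ or $c_1=1$'', in an order that depends on $s$. For $s=0$ it first reads $c_1$, and if $c_1=1$ it reads $b_0$ and outputs $(-1)^{b_0}$. For $s=1$ it first reads $b_1$, and if $b_1=0$ it reads $c_0$ and outputs $(-1)^{c_0}$. Otherwise it gives input $1$ to the remaining port, outputs $+1$ if $b_1=c_1$, and rejects if not. For either $s$, rejection is the event $(b_1,c_1)=(1,0)$, so the processing is fair, with $\gamma(P_{BC})=2/3$. The receiver outputs $(-1)^a$. Since $b_1=c_1$ forces $a_0=0$, we have $E_{00}=E_{10}=1$. For $x=1$ there are four equally likely accepted outcomes for each $s$, and they give $E_{01}=-1/2$ and $E_{11}=1/2$. Criterion (i) applies.

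\section{Non-Quantum Correlations Satisfying any Criterion with Fewer than $n$ Parties}

Fair processing removes both of these obstacles to a bipartite principle. One might then hope that it excludes every non-quantum box, perhaps in combination with a better principle for a few more parties. We now show that this is impossible.

\subsection{Description of the Correlations}

Take $n\geq3$ parties with binary inputs and outputs. Let $D$ be the deterministic box in which every output is $0$. Let $D_i$ differ from $D$ only in that $a_i=x_i\oplus1$. Let $D_{ij}$ differ from $D$ only in that $a_i=x_i$ and $a_j=x_j$. With $K=n(n+1)/2$, define
\begin{equation}\label{pn}
P_n=\frac1{K-1}\Big(\sum_iD_i+\sum_{i<j}D_{ij}-D\Big).
\end{equation}
This function is normalized and obeys \eqref{ns}. To see that it is nonnegative, fix any pair $i<j$ and list the outputs $a_ia_j$:
\begin{center}
\begin{tabular}{|c|cccc|}
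\hline
$x_ix_j$ & $D_i$ & $D_j$ & $D_{ij}$ & $D$\\
\hline
00 & 10 & 01 & 00 & 00\\
01 & 10 & 00 & 01 & 00\\
10 & 00 & 01 & 10 & 00\\
11 & 00 & 00 & 11 & 00\\
\hline
\end{tabular}
\end{center}
The table shows that $D_i+D_j+D_{ij}-D=2\,\mathrm{PR}_{ij}$. Here $\mathrm{PR}_{ij}$ is the box in which $i$ and $j$ share the PR correlation $a_i\oplus a_j=x_ix_j\oplus1$ and all other outputs are $0$. Thus, for \emph{every} pair,
\begin{equation}\label{dec}
P_n=\frac{1}{K-1}\Big(2\,\mathrm{PR}_{ij}+\sum_{l\neq i,j}D_l+\sum_{\substack{l<l'\\(l,l')\neq(i,j)}}D_{ll'}\Big).
\end{equation}
So $P_n$ is a box, and all of its nonlocality can be attributed to any pair we choose. Nevertheless, it is neither quantum nor a limit of quantum boxes (Appendix \ref{appnq}). The closest earlier phenomenon is the anonymous nonlocality of Ref.~\cite{anon}, in which certain nonlocal quantum correlations are local across every bipartition.

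\subsection{No Violation by Any Criterion with Fewer than $n$ Parties}

By a \emph{$k$-partite principle} we mean any restriction on the statistics of experiments involving $k$ laboratories, with or without communication, that holds whenever their shared resources are classical. It is applied to a box by distributing the ports of any number of independent copies among the laboratories. The distribution may differ from copy to copy, and each laboratory may wire its ports as it likes. For $k=2$ this covers the principles considered in Refs.~\cite{yang,gallego}.

\begin{result}\label{res3}
For every $n\geq3$, the non-quantum box $P_n$ satisfies all $k$-partite principles with $k<n$. Moreover, every box that $k<n$ laboratories obtain from copies of $P_n$ by fair processings is local.
\end{result}

\begin{proof}
Since $k<n$, each copy has two ports $i,j$ in the same laboratory. For that copy, let shared randomness select a term of the mixture \eqref{dec} for this pair. The deterministic terms need no further resource. If $\mathrm{PR}_{ij}$ is selected, the laboratory holding $i$ and $j$ answers whichever port is used first with a random bit. It answers the other with the bit fixed by $a_i\oplus a_j=x_ix_j\oplus1$. This reproduces the copy exactly, in whatever order the ports are used and however their inputs are chosen. The whole experiment can thus be run with classical resources and the same communication, and the principle holds.

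For the second claim, let $G$ range over the laboratories, each regarded as the group of all its ports. The same decompositions write the joint box of all the copies as $\sum_\lambda p_\lambda\prod_Gq_{G,\lambda}$, with $p_\lambda>0$. Each $q_{G,\lambda}$ is no-signalling among the ports of $G$ and vanishes outside $\Omega_G$, so it belongs to $V_G$. By \eqref{fair}, laboratory $G$ accepts with a probability $\gamma_G(q_{G,\lambda})$ that does not depend on its effective input. Conditioning on acceptance by all laboratories therefore gives a local model, with weights proportional to $p_\lambda\prod_G\gamma_G(q_{G,\lambda})$.
\end{proof}

The proof applies equally to any mixture of $P_n$ with a local box. By Appendix \ref{appnq}, such a mixture is still non-quantum when the local weight is small. As the local polytope has the same dimension as the no-signalling one, the non-quantum boxes that escape all these principles have positive volume.

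\section{Perspectives and Conclusions}

The exception found in Ref.~\cite{yang} comes from the restriction to wirings. With fair processing, IC excludes all nonlocal extremal boxes with binary outputs, for any number of parties. For two parties, the original principle excludes all nonlocal extremal boxes. For general boxes, on the other hand, the obstruction is stronger than the tripartite examples suggested. To characterize the quantum correlations of $n$ parties, even with binary inputs and outputs, a principle must involve at least $n$ laboratories.

Three questions remain open. Results \ref{res1} and \ref{res2} do not cover extremal boxes of three or more parties in which every non-deterministic party has more than two outputs. Our processings generally rely on exact zeros of the box, and a version that tolerates noise would be useful. Finally, $P_n$ is not extremal, and we do not know whether a nonlocal extremal box can satisfy every tripartite principle under wirings.

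\appendix

\section{Proof of criterion (ii)}\label{appcrit}

The proof combines concatenation \cite{ic} with central-limit averaging of the kind used for macroscopic locality \cite{ml}. By \eqref{crit2b} the $r_j$ are not all zero, so we may assume $\sum_jr_j^2=1$.

A \emph{scheme} is a procedure without communication that uses finitely many boxes and shared random bits. Alice holds independent unbiased signs $d_i$ and uses her ports. Bob, given $i$, uses his ports and produces a sign $g_i$. The scheme comes with real weights $c_i$ satisfying $\sum_ic_i^2=1$. Let $\bar g_i$ be the mean of $g_i$ conditioned on Alice's record, that is, on her data, her outputs and the shared bits. By no-signalling, the distribution of her record does not depend on $i$. She can compute
\begin{equation}
f=\sum_ic_id_i\bar g_i,
\end{equation}
and we call $\mu=\E[f^2]$ the \emph{strength} of the scheme. The scheme with one datum and $g_1=1$ has strength $1$.

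\paragraph{Averaging.} Run $R$ independent instances of a scheme of strength $\mu$, and share independent unbiased signs $\xi_1,\dots,\xi_R$. For datum $i$ of instance $\ell$, let Bob output $\xi_\ell g_i$, and use the weight $c_i/\sqrt R$. The resulting scheme has
\begin{equation}
f=\frac1{\sqrt R}\sum_\ell\xi_\ell f_\ell .
\end{equation}
As $R\to\infty$, this converges in distribution to a centred Gaussian of variance $\mu$.

\paragraph{Amplification.} For $\tilde x\in\{x,x'\}$ and $z\in\mathbb R^J$, define the quadratic form
\begin{equation}
Q_{\tilde x}(z)=\sum_aP(a|\tilde x)\Big(\sum_jr_jz_j\bar\theta_j(a,\tilde x)\Big)^2 .
\end{equation}
Let $\zeta$ be a standard Gaussian vector in $\mathbb R^J$. By \eqref{crit2a}, $\E\,Q_x(\zeta)=\sum_jr_j^2=1$ and $Q_x(1,\dots,1)=0$. By \eqref{crit2b}, $Q_{x'}(1,\dots,1)>0$. So $Q_{x'}>Q_x$ on a nonempty open set, and
\begin{equation}
\kappa=\E\max\{Q_x(\zeta),Q_{x'}(\zeta)\}>1.
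\end{equation}

Now run $J$ independent averaged schemes, with values $F=(F_1,\dots,F_J)$ of $f$, and take one more box. Alice gives it the input $\tilde x\in\{x,x'\}$ that maximizes $Q_{\tilde x}(F)$, and obtains $a$. For a datum of the $j$-th scheme, Bob measures $\theta_j$ on the new box and multiplies his earlier sign by it. The weight of that datum is multiplied by $r_j$, which keeps the weights normalized.

The new box is independent of the earlier ones, and its input is a function of Alice's earlier record. Hence, conditioned on her full record, $\theta_j$ has mean $\bar\theta_j(a,\tilde x)$ and is independent of Bob's earlier sign, whose conditional mean is unchanged. The new scheme therefore has
\begin{equation}
f=\sum_jr_jF_j\bar\theta_j(a,\tilde x),\qquad \E[f^2]=\E\max\{Q_x(F),Q_{x'}(F)\}.
\end{equation}
As $R\to\infty$, $F$ converges in distribution to $\sqrt\mu\,\zeta$. The maximum is a nonnegative continuous function, homogeneous of degree two, so $\liminf\E[f^2]\geq\kappa\mu$. A finite $R$ thus gives strength at least $\frac{1+\kappa}2\mu$. Iterating, we obtain schemes of arbitrarily large strength.

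\paragraph{The message.} Take a scheme of strength $\mu$ and average it once more. Then $\liminf_{R\to\infty}\E|f|\geq\sqrt{2\mu/\pi}$, so $(\E|f|)^2\geq\mu/2$ for large $R$. Alice sends the single bit $M=\mathrm{sign}(f)$, with $M=1$ if $f=0$. Bob guesses $\beta_i=Mg_i$. Then
\begin{equation}
\sum_ic_i\varepsilon_i=\E\Big[M\sum_ic_id_i\bar g_i\Big]=\E|f|.
\end{equation}
The Cauchy-Schwarz inequality gives $\sum_i\varepsilon_i^2\geq\mu/2$, and \eqref{fano} gives $I\geq\mu/(4\ln2)$. Since $\mu$ can be arbitrarily large, so can $I$.

\section{Fair processing preserves quantum correlations}\label{appfair}

We adapt the filtering argument for fair sampling \cite{berry,orsucci}. Let $P(e,b|y)=\tr(\rho\,M_e\otimes M^y_b)$, where $M_e$ is the tensor product of the measurement operators of the members of $G$. Let $\mathcal H_0$ be the support of the reduced state of $G$. If $e\notin\Omega_G$, the positive operator $M_e$ has zero expectation and so vanishes on $\mathcal H_0$. Hence, for every $\phi\in\mathcal H_0$, the function $e\mapsto\langle\phi|M_e|\phi\rangle$ belongs to $V_G$.

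Let $T_{\alpha|s}$ be the compression of $\sum_ew(\alpha,e|s)M_e$ to $\mathcal H_0$. By \eqref{fair}, the expectation of $\sum_\alpha T_{\alpha|s}$ in every $\phi\in\mathcal H_0$ is independent of $s$. So this sum is a single operator $T$. Since the $T_{\alpha|s}$ are positive, we can write $T_{\alpha|s}=T^{1/2}\tilde M^s_\alpha T^{1/2}$, where for each $s$ the $\tilde M^s_\alpha$ form a measurement on the support of $T$. Then
\begin{equation}
P_{\rm eff}(\alpha,b|s,y)=\tr(\tilde\rho\,\tilde M^s_\alpha\otimes M^y_b),\qquad \tilde\rho=\frac{(T^{1/2}\otimes1)\,\rho\,(T^{1/2}\otimes1)}{\gamma(P_G)}.
\end{equation}
Thus $P_{\rm eff}$ is quantum, and it satisfies IC by Ref.~\cite{ic}.

\section{$P_n$ is non-quantum}\label{appnq}

Consider any quantum box with binary inputs and outputs, and take the measurements to be projective, which loses no generality. Let $A_i$ be the projector for output $1$ of party $i$ on input $0$. From the commuting projectors for input $1$, form the projector $B$ on ``some party outputs $1$'' and the projector $B_i$ on ``some party other than $i$ outputs $1$''. Then $C_i=B-B_i$ is the projector on ``only party $i$ outputs $1$''. The projector $A_i$ commutes with $A_j$ and with $B_i$, so $\expect{A_iA_j}$ and $\expect{A_iB_i}$ are probabilities determined by the box.

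Expanding a square gives
\begin{equation}
0\leq\Big\langle\Big(1-B-\sum_iA_i\Big)^2\Big\rangle=1-\expect B-\sum_i\expect{A_i}+\sum_{i\neq j}\expect{A_iA_j}+2\sum_i\mathrm{Re}\expect{A_iB}.
\end{equation}
Substitute $B=B_i+C_i$ in the last term and use $|\expect{A_iC_i}|^2\leq\expect{A_i}\expect{C_i}$. We find that all quantum boxes satisfy
\begin{equation}\label{qineq}
\expect B+\sum_i\expect{A_i}\ \leq\ 1+\sum_{i\neq j}\expect{A_iA_j}+2\sum_i\Big(\expect{A_iB_i}+\sqrt{\expect{A_i}\expect{C_i}}\Big).
\end{equation}

Now evaluate these probabilities on \eqref{pn}. The box $D$ contributes to none of them. Party $i$ outputs $1$ on input $0$ only in $D_i$, where all other outputs are $0$. Hence $\expect{A_i}=1/(K-1)$ and $\expect{A_iA_j}=\expect{A_iB_i}=0$ for $j\neq i$. When all inputs are $1$, no party outputs $1$ in $D_i$, and exactly two do in $D_{ij}$. Hence $\expect{C_i}=0$ and $\expect B=\binom n2/(K-1)$. The left side of \eqref{qineq} equals $K/(K-1)$ and the right side equals $1$, so $P_n$ is not quantum. Both sides are continuous, so no box in a sufficiently small neighbourhood of $P_n$ is quantum either.

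\end{document}
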